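\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{conjecture}[dummy]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{question}[dummy]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\LCH}{\mathit{LCH}}
\newcommand{\tb}{\mathit{tb}}

\begin{document}

\title{Augmentations and embedded Lagrangian fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact Lagrangian filling of a Legendrian knot $\Lambda\subset J^1\R$ induces an augmentation whose linearized contact homology is the cohomology of the filling. We prove results in the converse direction. If the front of $\Lambda$ has at most six strands above each point, then $\Lambda$ bounds a Lagrangian disk if and only if it has a graded augmentation with one-dimensional linearized homology. For such fronts, an augmentation with the linearized homology of a genus $g$ surface yields an embedded, possibly non-exact, Lagrangian filling of genus $g$. For arbitrary fronts we construct an embedded filling when the linearized homology is that of the ruling surface and the switches of the ruling satisfy a local condition. The construction is based on depth orderings of ruling disks, which we extract from the augmentation. It also shows that no Brunnian link with three or more components has a front made of Legendrian eyes, answering a question of Breen, Christian and Wu.
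\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $\Lambda\subset J^1\R$ be a Legendrian knot. An exact Lagrangian filling $L$ of $\Lambda$ with vanishing Maslov class induces a graded augmentation $\epsilon$ of the Legendrian contact homology algebra \cite{EHK}. The linearized homology of $\epsilon$ is given by the Seidel isomorphism \cite{Ek,DR},
\begin{equation}\label{eq:seidel}
\LCH^\epsilon_j(\Lambda)\cong H^{1-j}(L;\Z/2).
\end{equation}
Pan and Rutherford \cite{PR} proved that every graded augmentation to $\Z/2$ comes from an \emph{immersed} filling equipped with an augmentation of its own. For embedded fillings, (\ref{eq:seidel}) is the basic obstruction. Etg\"u \cite{Et} and Gao and Rutherford \cite{GR} found further obstructions to a \emph{given} augmentation being induced. This leaves the question of existence.

\begin{question}\label{q:main}
Suppose that $\Lambda$ has a graded augmentation with the linearized homology of a surface. Must $\Lambda$ have an embedded Lagrangian filling? In particular, if the linearized homology is one-dimensional, must $\Lambda$ bound a Lagrangian disk?
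\end{question}

It is not even clear that such a knot has to be smoothly slice. Fillings have been constructed for knots with special diagrams, for instance in \cite{HS,LS,HM}. In this article we construct them from the linearized homology.

Throughout, augmentations are $\Z$-graded and take values in an arbitrary field $\kk$. A {\bf Lagrangian filling} is an embedded Lagrangian surface in the symplectization that is cylindrical over $\Lambda$ at the positive end and compact elsewhere. It is not assumed to be exact, although a disk always is.

Once a generic front is fixed, an augmentation determines a normal ruling $\rho$. Joining the ruling disks by a band at each switch gives a surface $S_\rho$ with boundary $\Lambda$. For each $x$, let $\Gamma_x$ be the graph whose vertices are the ruling disks above $x$ and whose edges are the interlaced pairs. A disk $B$ {\bf covers} a switch between disks $A$ and $C$ if it is interlaced with both. We call the switch {\bf thin} if at most one disk covers it. A thin switch is {\bf simple} if it is not covered, or if it is covered by $B$ and neither $AB$ nor $BC$ lies on an induced cycle of $\Gamma_x$ of length at least $4$.

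\begin{theorem}\label{thm:main}
Let $\epsilon$ be a graded augmentation of a Legendrian knot $\Lambda$, with ruling $\rho$. Then $\dim\LCH^\epsilon_*(\Lambda)\geq\dim H_*(S_\rho)$. Suppose that equality holds, as it must when $\dim\LCH^\epsilon_*(\Lambda)=1$.
\begin{enumerate}
\item If all switches of $\rho$ are thin, then $\Lambda$ bounds a smoothly embedded copy of $S_\rho$ in $B^4$, and $2g_4(\Lambda)-1=\tb(\Lambda)$.
\item If all switches of $\rho$ are simple, then $\Lambda$ has a Lagrangian filling diffeomorphic to $S_\rho$.
\end{enumerate}
\end{theorem}

The {\bf width} of a front is the largest number of strands above a point. In width at most six, which includes all $6$-plats, every switch is simple, and Question \ref{q:main} has a complete answer.

\begin{theorem}\label{thm:six}
Let $\Lambda$ be a Legendrian knot having a front of width at most six.
\begin{enumerate}
\item $\Lambda$ bounds a Lagrangian disk if and only if it has a graded augmentation $\epsilon$ with $\dim\LCH^\epsilon_*(\Lambda)=1$.
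\item If $\Lambda$ has a graded augmentation with Poincar\'e polynomial $t+2g$, then $\Lambda$ has an orientable Lagrangian filling of genus $g$.
\end{enumerate}
\end{theorem}

These results fall short of a full converse to (\ref{eq:seidel}) in three ways. We have not been able to remove the hypothesis on switches in larger width. The fillings of positive genus are not shown to be exact. Finally, we do not prove that the disks induce the augmentation we start with. For disks we expect the first restriction to be unnecessary.

\begin{conjecture}
Every Legendrian knot having a graded augmentation with one-dimensional linearized homology bounds a Lagrangian disk.
\end{conjecture}

\subsection{Rulings without clasps}
K\'alm\'an \cite{Ka} studied the surfaces $S_\rho$. Atiponrat \cite{At} introduced the clasps of a ruling (see Section \ref{sec:layer}) and used their parity to obstruct decomposable fillings. When there are no clasps, our construction needs no condition on the switches.

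\begin{theorem}\label{thm:clasp}
Let $\rho$ be a normal ruling without clasps of a Legendrian link $\Lambda$. If each component of $S_\rho$ is orientable with connected boundary, then $\Lambda$ has a Lagrangian filling diffeomorphic to $S_\rho$.
\end{theorem}

An {\bf eye} is a front with two cusps and no crossings. Mohnke \cite{Mo} showed that the Borromean rings cannot be made from three Legendrian unknots with $\tb=-1$. Breen, Christian and Wu \cite[Question 4.2]{BCW} observe that other Brunnian links can, and ask whether all components can be drawn as eyes in a single front.

\begin{theorem}\label{thm:eyes}
Suppose that every component of the front of a Legendrian link $\Lambda$ is an eye. If all two-component sublinks of $\Lambda$ are smooth unlinks, then so is $\Lambda$. In particular, $\Lambda$ is not a non-trivial Brunnian link with three or more components.
\end{theorem}

\subsection{Methods and outline}
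The central object is a \emph{layering} of a ruling, which specifies for each interlaced pair of disks which one lies in front. The proofs consist of three steps.
\begin{enumerate}
\item In Section \ref{sec:layer} we show that a layering has no directed triangles, and that it has no directed cycles at all when the switches are simple.
\item In Section \ref{sec:alg} we obtain a layering from an augmentation with minimal linearized homology. The ruling may have clasps, which then cancel algebraically in pairs. The layering records this cancellation by changing the depth order at certain switches.
\item In Section \ref{sec:geom} we turn a layering into an embedded surface. The slices $x=\mathit{const}$ are unions of arcs, and we separate these by adding large functions of $x$ to the coordinate dual to $x$. A change of depth order is realized by a finger move, which plays the role of a Whitney move.
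\end{enumerate}
Section \ref{sec:proofs} assembles the proofs. Step (2) relies on the local description of the augmentation category in \cite{NRSSZ} and on the ruling filtrations of \cite{STZ}. Step (3) is in the spirit of the Lagrangian diagram moves of \cite{Lin,Gu}, but slices in the $x$-direction rather than along the symplectization. The local model at a switch is the trivalent vertex of \cite{TZ}.

\section{Normal rulings and layerings}\label{sec:layer}

In this section we define layerings and prove that they are acyclic. Fronts are generic, so that the cusps and crossings have distinct $x$-coordinates. We call these coordinates the {\bf singular values}.

\subsection{Definitions}
A {\bf normal ruling} $\rho$ decomposes the front into the boundaries of {\bf ruling disks}. A ruling disk $A$ is bounded by two paths $u_A(x)>l_A(x)$ running from a left cusp to a right cusp. The paths turn at some crossings, the {\bf switches}, and pass straight through the others. Above a non-singular value, two intervals $[l_A,u_A]$ and $[l_B,u_B]$ are disjoint, nested, or {\bf interlaced}. Normality means that the two disks at a switch are not interlaced. Their paths touch without crossing, so we may speak of the {\bf upper} and {\bf lower disk} of a switch. If $\rho$ is graded, then $S_\rho$ is orientable \cite{Ka}.

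At a crossing that is not a switch, $\Gamma_x$ gains or loses one edge as $x$ increases. The crossing is called a {\bf departure} or a {\bf return} accordingly. At a cusp, $\Gamma_x$ gains or loses an isolated vertex, and at a switch it does not change.

\begin{definition}\label{def:layer}
A {\bf layering} of $\rho$ is an orientation of $\Gamma_x$ for each non-singular $x$, subject to the following rules.
\begin{enumerate}
\item The edge that appears at a departure, or disappears at a return, points from the disk of the descending strand to the disk of the ascending strand.
\item Every edge keeps its direction for as long as it exists, with one permitted exception. At a switch with upper disk $A$ and lower disk $C$ that is covered by exactly one disk $B$, the path $A\to B\to C$ may be replaced by $C\to B\to A$. We call this a {\bf reversal}.
\end{enumerate}
A layering is {\bf acyclic} if no $\Gamma_x$ contains a directed cycle.
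\end{definition}

Consider the departure and the return at the two ends of the lifetime of an edge $AB$. They form a {\bf clasp} if rule (1) prescribes opposite directions at the two ends, cf.\ \cite{At}. Inspection of the four paths shows that this happens exactly when $A$ and $B$ are disjoint both before and afterwards, or nested both before and afterwards. A ruling without clasps has a layering without reversals.

\subsection{Directed cycles}
Suppose that $A_1\to\cdots\to A_m\to A_1$ is an induced cycle of $\Gamma_x$. Read the $2m$ endpoints of these disks from top to bottom, as a cyclic word.

\begin{lemma}\label{lem:word}
Consider the pairs of consecutive letters that belong to interlaced disks. Either the edge points from the earlier to the later letter for all these pairs, or it points from the later to the earlier letter for all of them.
\end{lemma}

We call the cycle {\bf falling} in the first case and {\bf rising} in the second.

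\begin{proof}
Place the endpoints on a circle in general position and join them by straight chords. The points $A_i\cap A_{i+1}$ are the vertices of a polygon, and we claim that it is convex. This is clear for $m=3$. For $m\geq4$, the union $A_{i+2}\cup\dots\cup A_{i-2}$ is connected, misses $A_i$, and contains all vertices not on $A_i$. So these vertices lie on one side of $A_i$.

The sides of the polygon extend to the circle without further crossings. Hence, up to reversing the direction of reading, the word is
\[
A_2A_1\;A_3A_2\;\cdots\;A_mA_{m-1}\;A_1A_m .
\]
Its consecutive pairs have the form $A_{i+1}A_i$ or $A_iA_{i+2}$. Pairs of the second form are not interlaced when $m\geq4$, and they are also of the first form when $m=3$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
A layering has no directed triangles. If its reversals occur only at simple switches, then it is acyclic.
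\end{proposition}

\begin{proof}
An induced directed cycle persists across a singular value, and keeps its type, unless two of its disks cross there or one of its edges is reversed. Just before a return, the descending strand lies directly above the ascending one. Just after a departure, it lies directly below. This gives:
\begin{enumerate}
\item[(a)] A cycle that loses an edge at a return is falling. A cycle that is completed by a departure is rising.
\end{enumerate}
For triangles the same holds at reversals:
\begin{enumerate}
\item[(b)] A directed triangle destroyed by a reversal is falling, and one created by a reversal is rising.
\end{enumerate}
To see this, let $a,c$ be the adjacent endpoints of $A,C$ at the switch, and let $a',c'$ be their other endpoints. Since $A$ and $C$ are not interlaced, the cyclic order is $a,c,c',a'$. The covering disk $B$ has an endpoint $b$ between $c$ and $c'$. Suppose the triangle has vertices $A,B,E$. Then $E$ is interlaced with $A$ but not with $C$, because $B$ is the only covering disk. So $E$ has no endpoint between $c$ and $c'$, and $b$ directly follows $a$ in the word of the triangle. The edge is $A\to B$ before the reversal and $B\to A$ after it, which proves (b) in this case. For a triangle $B,C,E$, the same reasoning shows that an endpoint of $B$ directly precedes $c$, and the conclusion is the same.

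By (a) and (b), a rising triangle survives for all larger $x$ and a falling triangle survives for all smaller $x$. Both are impossible.

Now suppose that reversals occur only at simple switches. Choose a directed cycle of least length $m$ among all $\Gamma_x$. It is induced and $m\geq4$, so none of its edges is reversed while it exists. A new edge between two of its vertices would produce a shorter directed cycle. Hence it begins at a departure and ends at a return. By (a) it is both rising and falling, a contradiction.
\end{proof}

\section{Layerings from augmentations}\label{sec:alg}

We first recall how linearized homology is computed from Morse complexes. We then isolate a nilpotent part of this computation and show that a layering exists when that part has no global sections. In this section $\Lambda$ is a knot with a Maslov potential. After extending scalars we may assume that $\kk$ is algebraically closed.

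\subsection{Morse data}\label{sec:morse}
Choose non-singular values $x_0<\dots<x_r$ such that the front lies between $x_0$ and $x_r$ and each $U_i=[x_{i-1},x_i]$ contains exactly one singular value. We use vector spaces with bases indexed by strands, graded by minus the Maslov potential. A linear map is {\bf triangular} if it sends each strand to a combination of strands at or below it.

{\bf Morse data} consist of the following.
\begin{itemize}
\item For each $U_i$, a cochain complex $W_i$ spanned by the strands above $U_i$, whose differential is triangular at both ends of $U_i$. If $U_i$ contains a cusp, then $W_i=W_i'\oplus W_i''$. Here $W_i''$ is spanned by the cusp strands, its differential sends the upper strand to the lower one, and it is omitted at the end of $U_i$ where these strands do not exist.
\item For each $x_i$ with $0<i<r$, a triangular isomorphism between the complexes that $W_i$ and $W_{i+1}$ define there. We denote the common complex by $V_i$, and put $V_0=V_r=0$.
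\end{itemize}
Let $\bb(x_i)$ be the complex of triangular endomorphisms of $V_i$. Let $\bb(U_i)$ be the complex of endomorphisms of $W_i$ that are triangular at both ends. At a cusp we use instead the triangular endomorphisms of $W_i'$ together with the scalars on $W_i''$. Put
\[
\mathcal{C}=\mathrm{Cone}\Big(\bigoplus_i\bb(U_i)\longrightarrow\bigoplus_i\bb(x_i)\Big)[-1],
\]
where the map is the difference of the restrictions. By \cite[Sections 5 and 7]{NRSSZ}, a graded augmentation $\epsilon$ determines Morse data for which
\begin{equation}\label{eq:nrssz}
H^j\mathcal{C}\cong H^j\mathrm{Hom}_+(\epsilon,\epsilon)\cong\LCH^\epsilon_{1-j}(\Lambda).
\end{equation}
In particular, $\chi(\mathcal{C})=-\tb(\Lambda)$.

We also use the standard normal forms for Morse data; see \cite{Ba}, \cite{He} and \cite[Section 5]{STZ}. After a triangular change of basis, $V_i=\bigoplus_AV_A$, where $V_A$ has two basis elements $u_A,l_A$ and $du_A=l_A$. This decomposition is unique up to a triangular automorphism of $V_i$. The pairings of strands form a graded normal ruling $\rho$, the {\bf ruling} of the data.

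If $U_i$ contains no switch, then $W_i$ has a decomposition of this kind that is valid at both ends. Suppose that $U_i$ contains a switch with upper disk $A$, lower disk $C$, descending strand $p$ and ascending strand $q$. Then $W_i=W\oplus\bigoplus_{B\neq A,C}V_B$, and at each end $W=V_A\oplus V_C$. The summand $V_A$ is \emph{the same subcomplex of $W$ at both ends}. It is spanned by the other strand of $A$ and a vector $p+\lambda q$ with $\lambda\neq0$.

\subsection{The nilpotent part}
The triangular maps $V_A\to V_B$ form a complex of dimension at most four. For $A=B$ its cohomology is spanned by the identity. If $A$ and $B$ are disjoint or nested, it is acyclic. If they are interlaced, its cohomology is spanned by one class $e_{AB}$. When $u_A>u_B>l_A>l_B$, the class $e_{AB}$ is represented by $u_A\mapsto u_B$, $l_A\mapsto\pm l_B$, and $e_{BA}$ is represented by $u_B\mapsto l_A$. Hence
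\begin{equation}\label{eq:deg}
|e_{AB}|+|e_{BA}|=1 .
\end{equation}
The classes $e_{AB}$ span a nilpotent ideal $\n_i\subset H^*\bb(x_i)$, consisting of the classes with zero diagonal. The quotient has one copy of $\kk$ for each disk.

Let $R_i\subset\n_{i-1}\times\n_i$ be the graded subalgebra of pairs that are the restrictions of a single class in $H^*\bb(U_i)$.

\begin{lemma}\label{lem:local}
In the bases given by the normal form over $U_i$, the relation $R_i$ is as follows. In (2) and (3), $X$ is the disk of the descending strand and $Y$ is the disk of the ascending strand.
\begin{enumerate}
\item At a cusp, $R_i$ is the graph of the identity.
\item At a departure, $\n_i=\n_{i-1}\oplus\kk e_{XY}\oplus\kk e_{YX}$ and $R_i=\{(v,v+\lambda e_{XY})\}$, with $v\in\n_{i-1}$ and $\lambda\in\kk$.
\item At a return, $\n_{i-1}=\n_i\oplus\kk e_{XY}\oplus\kk e_{YX}$ and $R_i=\{(v+\lambda e_{YX},v)\}$, with $v\in\n_i$ and $\lambda\in\kk$.
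\item At a switch with upper disk $A$ and lower disk $C$, $R_i$ is the graph of an algebra isomorphism $\phi$. It preserves each line $\kk e_{XY}$, except that for a covering disk $B$ we only have
\[
\phi(e_{AB})\in\kk^\times e_{AB}+\kk e_{CB},\qquad \phi(e_{BC})\in\kk^\times e_{BC}+\kk e_{BA}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. At a crossing, a matrix entry $p\mapsto q$ is allowed only at the left end and an entry $q\mapsto p$ only at the right end. All other conditions are the same at both ends. So a map $V_X\to V_Y$ is triangular at both ends exactly when it is triangular at the right end. A map $V_Y\to V_X$ is triangular at both ends exactly when it is triangular at the left end. This gives (2) and (3).

At a switch, $\mathrm{End}(W)$ contributes nothing to $\n_{i-1}$ or $\n_i$. All other blocks are the same complexes at both ends, so $R_i$ is the graph of an isomorphism that preserves the blocks. For a covering disk $B$, the line $\kk e_{CB}$ comes from the maps $W\to V_B$ that vanish on $V_A$. The line $\kk e_{BA}$ comes from the maps $V_B\to W$ with image in $V_A$. Both lines are preserved, since $V_A$ is the same at both ends. For any other disk, the blocks involving $W$ have cohomology of dimension at most one.
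\end{proof}

A {\bf nilpotent section} is a sequence $(v_0,\dots,v_r)$ with $(v_{i-1},v_i)\in R_i$ for all $i$. Let $\mathcal{N}$ be the graded space of nilpotent sections. Each nilpotent section lifts to a class in $H^*\mathcal{C}$ whose restriction to $x_i$ is $v_i$.

\begin{proposition}\label{prop:ineq}
We have $\dim H^*\mathcal{C}\geq\dim H_*(S_\rho)+\dim\mathcal{N}$. If $\dim H^*\mathcal{C}=\dim H_*(S_\rho)$, then $\mathcal{N}=0$ and $\chi(S_\rho)=-\tb(\Lambda)$.
\end{proposition}

\begin{proof}
Let $\delta:\bigoplus H^*\bb(U_i)\to\bigoplus H^*\bb(x_i)$ be the difference of the restrictions. Then $H^*\mathcal{C}\cong\ker\delta\oplus\mathrm{coker}\,\delta[-1]$.

The diagonal entries of a class in $H^0\bb(U_i)$ agree on the two strands of each disk, at both ends of $U_i$. At a switch this forces them to agree on $A$ and $C$. Taking diagonal entries therefore maps $\delta$ to the Mayer--Vietoris map
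\[
\bigoplus H^0(S_\rho|_{U_i})\to\bigoplus H^0(S_\rho|_{x_i}),
\]
and it is surjective on the targets. So $\mathrm{coker}\,\delta$ surjects onto $H^1(S_\rho)$. On the other hand, $\ker\delta$ contains the identity and lifts of all nilpotent sections. As $S_\rho$ is connected, the inequality follows. In the case of equality, $H^*\mathcal{C}\cong H^*(S_\rho)$ as graded vector spaces.
\end{proof}

\subsection{Construction of the layering}
We need one algebraic fact.

\begin{lemma}\label{lem:factor}
Let $\mathfrak{a}$ be a finite dimensional graded nilpotent algebra that is the vector space direct sum of graded subalgebras $I$ and $N$. Then $\mathfrak{a}=uIu^{-1}\oplus N$ for every $u\in1+\mathfrak{a}^0$.
\end{lemma}

\begin{proof}
The unipotent group $(1+N^0)\times(1+I^0)$ acts on $1+\mathfrak{a}^0$ by left and right multiplication. The orbit of $1$ has trivial stabilizer, so it has full dimension. It is also closed, because orbits of unipotent groups on affine varieties are closed \cite{Ro}. Hence $u=u_Nu_I$ with $u_N\in1+N^0$ and $u_I\in1+I^0$. Conjugation by $u_N$ takes $I\oplus N$ to $uIu^{-1}\oplus N$.
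\end{proof}

\begin{proposition}\label{prop:layer}
If $\mathcal{N}=0$ and all switches of $\rho$ are thin, then $\rho$ has a layering.
\end{proposition}

\begin{proof}
Let $N_i\subset\n_i$ consist of those $v_i$ that extend to a sequence $(v_i,\dots,v_r)$ satisfying the relations $R_j$ for $j>i$. It is a graded subalgebra. We first determine how it changes with $i$.

At a cusp or a switch, $N_i\cong N_{i-1}$. At a return, $N_{i-1}=N_i\oplus\kk e_{YX}$. At a departure, $e_{XY}\notin N_i$, since otherwise we could extend it by zero to the left and obtain a nilpotent section. So the elements of $N_i$ with zero $e_{YX}$-coefficient project isomorphically onto $N_{i-1}$, and $\dim N_i-\dim N_{i-1}$ is $0$ or $1$. There are as many departures as returns, and $N_0=N_r=0$. Thus the dimension increases at \emph{every} departure, and it does so in degree $|e_{YX}|$.

For an orientation $o$ of $\Gamma_{x_i}$, let
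\[
I(o)=\mathrm{span}\{e_{AB}\;:\;A\to B\text{ in }o,\ |e_{AB}|\leq0\}.
\]
By (\ref{eq:deg}), each edge contributes exactly one basis vector to $\n_i^{\leq0}$, and its direction decides whether that vector lies in $I(o)$. Call $o$ {\bf transverse} if $I(o)$ is a subalgebra and
\[
\n_i^{\leq0}=I(o)\oplus N_i^{\leq0}.
\]
This does not depend on the decomposition of $V_i$. Indeed, a change of decomposition conjugates $I(o)$ by an element $ut$, where $u\in1+\n_i^0$ and $t$ is diagonal. The element $t$ normalizes $I(o)$, so Lemma \ref{lem:factor} applies.

The empty orientation at $x_0$ is transverse. We show that a transverse orientation $o$ at $x_{i-1}$ can be continued, following Definition \ref{def:layer}, to a transverse orientation $o'$ at $x_i$. By the preceding paragraph we may work in the bases of Lemma \ref{lem:local}. There is nothing to do at a cusp.

\medskip
\noindent{\bf Case 1: Departure.} Add the edge $X\to Y$. Then $I(o')$ is the image of $I(o)$ under the relation $R_i^{\leq0}$, so it is a subalgebra. Suppose that $v+\lambda e_{XY}\in N_i$ with $v\in I(o)$. Then $v\in N_{i-1}$, so $v=0$, and then $\lambda=0$. Exactly one of $e_{XY}$ and $e_{YX}$ has degree $\leq0$. Accordingly, exactly one of $\dim I$ and $\dim N^{\leq0}$ increases by one. Hence $o'$ is transverse.

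\medskip
\noindent{\bf Case 2: Return.} If $|e_{YX}|\leq0$, then $e_{YX}\notin I(o)$, because $e_{YX}\in N_{i-1}$. If $|e_{XY}|\leq0$, then $e_{XY}\in I(o)$, because no element of $N_{i-1}$ involves $e_{XY}$. In both cases the edge points from $X$ to $Y$, as Definition \ref{def:layer} requires. Delete it. Then $I(o')=I(o)\cap\n_i$ is complementary to $N_i^{\leq0}$. It is again the image of $I(o)$ under $R_i^{\leq0}$, so it is a subalgebra.

\medskip
\noindent{\bf Case 3: Switch.} The subalgebra $\phi(I(o))$ is complementary to $N_i^{\leq0}$. If it is the span of the basis vectors prescribed by $o$, take $o'=o$. Otherwise, by Lemma \ref{lem:local}(4), there is a covering disk $B$ and
\[
\phi(I(o))=J\oplus\kk(e+\lambda e'),\qquad\lambda\neq0 .
\]
Here $J$ is spanned by basis vectors, $e\in I(o)$, $e'\notin I(o)$, and $(e,e')$ is either $(e_{AB},e_{CB})$ or $(e_{BC},e_{BA})$. Only one such pair occurs, because the switch is thin and $|e_{CB}|+|e_{BC}|=1$. In either case $o$ contains the path $A\to B\to C$.

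The subspaces $J\oplus\kk e$ and $J\oplus\kk e'$ belong to the unchanged and the reversed orientation respectively. Both are limits of $\phi(I(o))$ under the automorphisms of $\n_i$ obtained by rescaling $V_A$, so both are subalgebras. By linearity of the determinant, at least one of them is complementary to $N_i^{\leq0}$. Let $o'$ be the corresponding orientation.
\end{proof}

In positive genus the condition $\mathcal{N}=0$ can be achieved by a deformation.

\begin{proposition}\label{prop:generic}
Suppose that $\Lambda$ has Morse data with $H^0\mathcal{C}=\kk$ and $H^j\mathcal{C}=0$ for $j\neq0,1$. Then it has Morse data with $\mathcal{N}=0$.
\end{proposition}

\begin{proof}
Morse data on the given front form an affine variety $\mathcal{X}$, and $\mathcal{C}$ is the deformation complex. That is, the tangent space is the space of $1$-cocycles of $\mathcal{C}$, and obstructions lie in $H^2\mathcal{C}$. By semicontinuity, the hypothesis defines a non-empty open subset of $\mathcal{X}$. This subset is smooth because $H^2\mathcal{C}=0$. The ruling is determined by ranks of submatrices, so we can choose a point of this subset near which the ruling is constant.

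Near this point the differential of $V_i$ stays in one orbit of the triangular group. The tangent space of that orbit consists of coboundaries, since the stabilizer is the unit group of an algebra and hence smooth. So every class in $H^1\mathcal{C}$ restricts to zero in $H^1\bb(x_i)$ for all $i$. It follows that $\mathcal{N}$ vanishes in degree $1$. It vanishes in the other degrees because the only remaining classes in $H^*\mathcal{C}$ are multiples of the identity.
\end{proof}

\section{Construction of the filling}\label{sec:geom}

In this section we prove the following proposition, which does not involve augmentations.

\begin{proposition}\label{prop:surface}
Let $\rho$ be a normal ruling of a Legendrian link $\Lambda$, equipped with a layering.
\begin{enumerate}
\item $\Lambda$ bounds a smoothly embedded copy of $S_\rho$ in $B^4$.
\item If the layering is acyclic and each component of $S_\rho$ is orientable with connected boundary, then $\Lambda$ has a Lagrangian filling diffeomorphic to $S_\rho$.
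\end{enumerate}
\end{proposition}

Write the symplectization as $\R_{>0}\times J^1\R$ with the form $d(s(dz-y\,dx))$, and put $\xi=sy$. A surface is Lagrangian exactly when $z\,ds+\xi\,dx$ is closed on it. We first construct the coordinates $(x,s,z)$ of the surface and then choose $\xi$. After a Legendrian isotopy that preserves the combinatorics of the front, we may assume that the cusps and switches have the standard forms used below.

\subsection{The coordinates $x$, $s$ and $z$}
For each ruling disk choose a bounded smooth function $\sigma_A(x)>1$, in such a way that $\sigma_A>\sigma_B$ wherever $A$ is nested inside $B$. Let $\gamma_A(x)$ be the arc in the $(s,z)$ half-plane formed by the two rays
\[
\{s\geq\sigma_A(x),\ z=u_A(x)\}\quad\text{and}\quad\{s\geq\sigma_A(x),\ z=l_A(x)\}
\]
and the vertical segment that joins them, with the corners rounded. For non-singular $x$, two of these arcs meet only if their disks are interlaced. We may assume that near the $x$-coordinate of each switch, interlaced arcs meet exactly once. The arcs sweep out a surface, which we modify in three places.

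\medskip
\noindent{\bf Cusps.} Near a left cusp the front is $z=m(x)\pm(x-x_0)^{3/2}$. Let $\sigma=\sigma_A(x_0)$. Choose a smooth function $\beta(s)$ that vanishes for $s\geq\sigma$ and has $\beta'<0$ for $s<\sigma$. For $x$ near $x_0$ we use the surface with parameters $(s,\eta)$ given by
\begin{equation}\label{eq:cusp}
\begin{gathered}
x=x_0+\eta^2+\beta(s),\qquad z=m(x)+\eta^3-\tfrac32s\eta\,\beta'(s),\\
\xi=s\,m'(x)+\tfrac32s\eta .
\end{gathered}
\end{equation}
It is a Lagrangian embedding, since $z\,ds+\xi\,dx=d(s\,m(x)+s\eta^3)$. Its slice at $x_0$ is the {\bf cusp ray} $\{\eta=0,\ s\geq\sigma\}$. The nearby slices are embedded arcs that stay close to this ray and have the correct ends. We connect them to $\gamma_A(x)$ by an isotopy near the ray, away from all other arcs. Right cusps are treated symmetrically.

\medskip
\noindent{\bf Switches.} Near a switch the two strands are $z=z_0\pm(x-x_0)$. Fix $s_0$ with $s_0-3>\sigma_B$ for all $B$. We replace the two rays of $\gamma_A$ and $\gamma_C$ that belong to these strands by
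\[
(z-z_0)^2=Q(s,x).
\]
Here $Q\geq0$ is small and vanishes exactly on the ray $\{x=x_0,\ s\geq s_0\}$. It equals $(x-x_0)^2$ when $s\geq s_0+1$ or when $x$ is outside a small neighborhood of $x_0$. Near the open ray $\{x=x_0,\ s>s_0\}$ it is $(x-x_0)^2$ times a positive smooth function. Near $(s_0,x_0)$ it is the function $u^2$ in the Lagrangian model
\begin{equation}\label{eq:saddle}
s=s_0+v^2-u^2,\qquad x=x_0+2uv,\qquad z=z_0+u,\qquad\xi=v .
\end{equation}
Elsewhere $Q$ is smooth and positive. Such a function is obtained with a partition of unity.

For $x\neq x_0$, the arcs $\gamma_A$ and $\gamma_C$ remain disjoint. For $x=x_0$ they meet at the {\bf vertex} $u=v=0$ and coincide along a {\bf doubled ray}. Along this ray a descending and an ascending sheet cross transversally. The descending sheet belongs to $A$ for $x<x_0$ and to $C$ for $x>x_0$. No other arc meets these sheets in the region $s\geq s_0-2$.

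\medskip
\noindent{\bf Reversals.} Suppose that the layering has a reversal at this switch, with covering disk $B$. In the slice $x=x_0$, follow $\gamma_A$ and $\gamma_C$ inwards from the vertex until they meet $\gamma_B$. These two segments and a segment of $\gamma_B$ bound a disk $\Delta$. Any other arc $\gamma_E$ that meets $\Delta$ must cross two of these three segments. It cannot cross both $\gamma_A$ and $\gamma_C$, because $B$ is the only covering disk. So $E$ is interlaced with $B$.

Push $\gamma_B$ across $\Delta$ and along the doubled ray, so that it meets $\gamma_A\cup\gamma_C$ only in one transverse crossing of the doubled ray. This finger move is supported in a region that, apart from $\gamma_B$ itself, meets only arcs interlaced with $B$. We perform it as $x$ approaches $x_0$ and undo it afterwards.

\medskip
We now have a smooth map $f=(x,s,z):\Sigma\to\R^3$, where $\Sigma$ is $S_\rho$ with cylindrical ends attached. For large $s$ it is the product of the front with a half-line. It is an immersion away from the vertices and cusp rays. Distinct points of $\Sigma$ have the same image only if they lie on a doubled ray, or on two arcs whose disks are joined by an edge. Here an edge is regarded as present at its departure and at its return.

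We look for a function $\xi$ on $\Sigma$ with the following {\bf order property} at such pairs of points.
\begin{itemize}
\item If $A\to B$, then $\xi$ is smaller on $\gamma_A$ than on $\gamma_B$.
\item On a doubled ray, $\xi$ is smaller on the descending sheet.
\item At a reversal, the value on $\gamma_B$ lies between the values on the two sheets of the doubled ray.
\end{itemize}
The third condition is consistent with the first on both sides of the switch. This is the reason for the form of a reversal in Definition \ref{def:layer}. If $\xi$ has the order property, $\partial\xi/\partial\eta>0$ on the cusp rays, and $\partial\xi/\partial v>0$ at the vertices, then $(f,\xi)$ is an embedding.

\subsection{The smooth surface}
\begin{proof}[Proof of Proposition \ref{prop:surface}(1)]
By Proposition \ref{prop:acyclic} there are no directed triangles. So the order property prescribes a linear order on the sheets through any point of $\R^3$. A suitable $\xi$ therefore exists on the preimage of a small ball. We take constants on the sheets in general, the models (\ref{eq:cusp}) and (\ref{eq:saddle}) near the cusp rays and vertices, and $\xi=sy$ for large $s$. The last choice has the order property by rule (1) of Definition \ref{def:layer}.

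All the conditions on $\xi$ are convex, so we can patch these choices with a partition of unity on $\R^3$. The result is an embedded surface in $\R_{>0}\times J^1\R$ that is cylindrical over $\Lambda$ for large $s$.
\end{proof}

\subsection{The Lagrangian surface}
\begin{proof}[Proof of Proposition \ref{prop:surface}(2)]
\noindent{\bf Step 1: An immersed Lagrangian.} The Lagrangian condition $d\xi\wedge dx=ds\wedge dz$ is an ordinary differential equation along the arcs. It determines $\xi$ on each arc up to a constant. Near a cusp or a switch, we start from (\ref{eq:cusp}) or (\ref{eq:saddle}) and integrate along the arcs. A partition of unity in $x$ then gives a global solution $\xi_0$, and $(f,\xi_0)$ is a Lagrangian immersion. For large $s$ we have
\begin{equation}\label{eq:end}
\xi_0=sy+h
\end{equation}
for a smooth function $h$ on $\Lambda$. So the order property holds for large $s$.

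It also holds between the two sheets of each doubled ray. Indeed, $\partial_s\xi_0=\partial_xz$ on each sheet. Hence the value on the ascending sheet minus the value on the descending sheet, which tends to zero at the vertex, increases along the ray. At each reversal we add a function of $x$ to $\xi_0$ on the arcs $\gamma_B$, so that the value on $\gamma_B$ lies between these two values. Then $\xi_0$ has the order property for the edges $AB$ and $BC$ on an open interval $\mathcal{J}$ around $x_0$.

\medskip
\noindent{\bf Step 2: Separating the arcs.} We choose a smooth function $G_A(x)$ for each ruling disk, constant near all singular values, such that:
\begin{itemize}
\item $G_A\leq G_B$ whenever $A\to B$;
\item the inequality is strict, except for the two reversed edges above a compact subset of an interval $\mathcal{J}$;
\item $G_A=G_B=G_C$ near each reversal.
\end{itemize}
Away from the reversals, constants with these properties exist locally because the layering is acyclic. At a reversal, delete the edges $AB$ and $BC$. No directed path in the remaining graph joins two of $A,B,C$, for it would complete a directed cycle either before or after the reversal. So the graph obtained by identifying these three vertices is acyclic, and suitable constants exist here too. We patch the local choices with a partition of unity in $x$.

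Put $\xi=\xi_0+KG_A(x)$ on $\gamma_A(x)$. This still satisfies the Lagrangian condition. The order property can fail for $\xi_0$ only on a compact set of double points, and there $G$ is strictly increasing along the relevant edge. So for large $K$ the order property holds for all edges.

\medskip
\noindent{\bf Step 3: Switches without reversal.} At such a switch $G_A$ and $G_C$ may differ, and then $\xi$ is discontinuous along the doubled ray. Let $\kappa(s)$ be smooth, equal to $0$ for $s\leq s_0-2$ and to $1$ for $s\geq s_0-1$. For small $\varepsilon>0$, choose $H_A(x)$ supported in $|x-x_0|<\varepsilon$, with $H_A=O(\varepsilon)$ and $H_A'=-KG_A$ near $x_0$. On the sheet of $A$ that takes part in the switch, replace $(z,\xi)$ by
\[
\big(z+\kappa'(s)H_A(x),\ \xi+\kappa(s)H_A'(x)\big).
\]
Do the same for $C$. This adds an exact form to $z\,ds+\xi\,dx$, so the surface remains Lagrangian.

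Near the vertex and the doubled ray we now have $\xi=\xi_0$. So $\xi$ is smooth, and the order property holds there. The coordinate $z$ has changed by $O(\varepsilon)$, and only for $s_0-2\leq s\leq s_0-1$. In that region the two sheets are a definite distance from each other and from all other arcs. No double points are created if $\varepsilon$ is small, and we obtain an embedded Lagrangian surface.

\medskip
\noindent{\bf Step 4: The cylindrical end.} For large $s$ the surface still has the form (\ref{eq:end}), with a new function $h$. Since $y\,dx=dz$ on $\Lambda$, the integral of $h\,dx$ over a component of $\Lambda$ equals the integral of the closed form $z\,ds+\xi\,dx$ over the corresponding end of $\Sigma$. This integral vanishes, because each component of $S_\rho$ is orientable with connected boundary. Write $h\,dx=dw$ on $\Lambda$.

Let $\tau(s)$ decrease from $1$ to $0$ on an interval where $s$ is very large, with $|\tau'|$ very small. Replace the end by
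\[
(x,\ s,\ z+\tau'(s)w,\ sy+\tau(s)h),
\]
where $(x,y,z)$ runs over $\Lambda$. This surface is Lagrangian, with primitive $sz+\tau w$. Each of its $s$-slices is $C^1$-close to $\Lambda$ in the coordinates $(x,\xi/s,z)$, so it is embedded. It is the cylinder over $\Lambda$ once $\tau=0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from (\ref{eq:nrssz}) and Proposition \ref{prop:ineq}. When it is an equality, $\mathcal{N}=0$ and $\chi(S_\rho)=-\tb(\Lambda)$. If the switches are thin, Proposition \ref{prop:layer} gives a layering. Proposition \ref{prop:surface}(1) then gives an orientable surface in $B^4$ with Euler characteristic $-\tb(\Lambda)$. Its genus is minimal by the slice Bennequin inequality $\tb\leq2g_4-1$ \cite{Rud}. If the switches are simple, the layering is acyclic by Proposition \ref{prop:acyclic}, and Proposition \ref{prop:surface}(2) applies.
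\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
In width at most six, each $\Gamma_x$ has at most three vertices. So every switch of every ruling is simple. A Lagrangian disk is exact and has vanishing Maslov class, so (\ref{eq:seidel}) gives one implication in (1). The other implication is Theorem \ref{thm:main}(2).

For (2), Proposition \ref{prop:generic} provides Morse data with $\mathcal{N}=0$. By Propositions \ref{prop:layer} and \ref{prop:acyclic}, their ruling has an acyclic layering. Proposition \ref{prop:surface}(2) gives an orientable Lagrangian filling $L$. Finally, $-\chi(L)=\tb(\Lambda)$ by \cite{Ch}, and $\tb(\Lambda)=2g-1$ by (\ref{eq:nrssz}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clasp}]
The ruling has a layering without reversals. It is acyclic by Proposition \ref{prop:acyclic}, so Proposition \ref{prop:surface}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eyes}]
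The components of $\Lambda$ form a ruling without switches. Suppose that two of them have a clasp. In the front of this two-component sublink, the departure is followed immediately by the return. Turning both crossings into switches gives a second normal ruling of the sublink. By \cite{Ru}, the number of normal rulings of a Legendrian link depends only on its smooth type and its Thurston--Bennequin number. The sublink is an unlink with $\tb=-2$, like a split pair of eyes, so it has only one ruling. This contradiction shows that there are no clasps. By Proposition \ref{prop:acyclic}, the ruling has an acyclic layering.

For non-singular $x$, form a tangle $T_x$ to the right of $x$ by joining the two endpoints of each disk by a planar arc. Place the arcs in separate layers, so that $A$ lies in front of $B$ whenever $A\to B$. The isotopy class of $T_x$ depends neither on the planar arcs nor on the linear order used for the layers.

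We claim that the part of $\Lambda$ to the right of $x$ is isotopic to the split union of $T_x$ and an unlink. Move $x$ from right to left. A right cusp adds a small arc. A left cusp closes up an arc with adjacent endpoints, which gives a split unknot in its own layer. At a crossing, order the layers compatibly with the larger of the two adjacent graphs. The descending strand passes in front, and by rule (1) of Definition \ref{def:layer} this agrees with the order of the layers. So attaching the crossing to the tangle on its right gives the tangle on its left. This proves the claim, and the theorem follows by taking $x$ to the left of the front.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} W. Atiponrat, \emph{An obstruction to decomposable exact Lagrangian fillings}, arXiv:1512.08056.

\bibitem{Ba} S. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

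\bibitem{BCW} J. Breen, A. Christian and A. Wu, \emph{Hard Legendrian unknots}, arXiv:2604.27213.

\bibitem{Ch} B. Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010), 63--85.

\bibitem{DR} G. Dimitroglou Rizell, \emph{Lifting pseudo-holomorphic polygons to the symplectisation of $P\times\R$ and applications}, Quantum Topol. 7 (2016), 29--105.

\bibitem{Ek} T. Ekholm, \emph{Rational SFT, linearized Legendrian contact homology, and Lagrangian Floer cohomology}, in Perspectives in analysis, geometry, and topology, Progr. Math. 296 (2012), 109--145.

\bibitem{EHK} T. Ekholm, K. Honda and T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016), 2627--2689.

\bibitem{Et} T. Etg\"u, \emph{Nonfillable Legendrian knots in the 3-sphere}, arXiv:1701.08144.

\bibitem{GR} H. Gao and D. Rutherford, \emph{Non-fillable augmentations of twist knots}, arXiv:2103.03951.

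\bibitem{Gu} R. Guadagni, \emph{Non-decomposable cobordisms via Lagrangian moves}, arXiv:2609.35048.

\bibitem{HS} K. Hayden and J. Sabloff, \emph{Positive knots and Lagrangian fillability}, Proc. Amer. Math. Soc. 143 (2015), 1813--1821.

\bibitem{He} M. B. Henry, \emph{Connections between Floer-type invariants and Morse-type invariants of Legendrian knots}, Pacific J. Math. 249 (2011), 77--133.

\bibitem{HM} J. Hughes and J. Ma, \emph{Exact Lagrangian fillability of 3-braid closures}, arXiv:2507.16747.

\bibitem{Ka} T. K\'alm\'an, \emph{Rulings of Legendrian knots as spanning surfaces}, arXiv:0711.3572.

\bibitem{Lin} F. Lin, \emph{Exact Lagrangian caps of Legendrian knots}, J. Symplectic Geom. 14 (2016), 269--295.

\bibitem{LS} E. Lipman and J. Sabloff, \emph{Lagrangian fillings of Legendrian 4-plat knots}, arXiv:1709.02890.

\bibitem{Mo} K. Mohnke, \emph{Legendrian links of topological unknots}, arXiv:math/9810171.

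\bibitem{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020), 2149--2286.

\bibitem{PR} Y. Pan and D. Rutherford, \emph{Augmentations and immersed Lagrangian fillings}, arXiv:2006.16436.

\bibitem{Ro} M. Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. 101 (1961), 211--223.

\bibitem{Rud} L. Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. 119 (1995), 155--163.

\bibitem{Ru} D. Rutherford, \emph{The Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, arXiv:math/0511097.

\bibitem{STZ} V. Shende, D. Treumann and E. Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. 207 (2017), 1031--1133.

\bibitem{TZ} D. Treumann and E. Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, Adv. Theor. Math. Phys. 22 (2018), 1289--1345.

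\end{thebibliography}

\end{document}
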